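\documentclass[10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eorb}{e_{\rm orb}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Miyaoka--Kobayashi curves in infinitely many degrees]{There are Miyaoka--Kobayashi curves in infinitely many degrees, but not in degree ten}
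\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Miyaoka--Kobayashi curve is a plane curve of even degree with ADE singularities which attains the bound of Hirzebruch, Ivinskis and Kobayashi. Dimca and Pokora showed that no such curve has degree $8$, and asked about degree $10$. We construct a Miyaoka--Kobayashi curve of degree $6d+6$ whenever $d$ is even or a sum of two squares, so the bound is sharp for a set of degrees of positive density. We also prove that there is no Miyaoka--Kobayashi curve of degree $10$, and that the degree of an irreducible one is a multiple of $6$. The examples come from a three-cuspidal quartic with eight tangent lines. The main new obstruction comes from the integrality of lattices in $SU(2,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a reduced curve $C\subset\PP^2$ of degree $n\geq6$ over $\CC$, all of whose singular points are of type ADE. To such a point $p$ one attaches the number
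$$M_p=\mu_p+1-\frac1{|G_p|},$$
where $\mu_p$ is the Milnor number and $\CC^2/G_p$, with $G_p\subset SU(2)$, is the local double cover branched along $C$. Hirzebruch and Ivinskis \cite{Hi,Iv} for even $n$, and Kobayashi \cite{Ko} for all $n\geq7$, proved that
\begin{equation}\label{eq:Ko}
\sum_{p\in\Sing(C)}M_p\leq\frac56n^2-n.
\end{equation}
If $n$ is even and \eqref{eq:Ko} is an equality, then $C$ is a \emph{Miyaoka--Kobayashi curve}, or \emph{MK-curve}, see \cite{DP1}. For $n\geq8$ the corresponding double plane is then a compact ball quotient.

Ivinskis found the three types of MK-sextics and raised the existence problem in higher degrees, which is recorded as open in \cite{DP2}. In that paper Dimca and Pokora proved that there is no MK-curve of degree $8$. In degree $10$ they obtained $284$ numerical types, ruled out the free ones, and asked whether an MK-curve of this degree exists. In odd degree, equality in \eqref{eq:Ko} is known to hold for the nine lines of the dual Hesse arrangement. This goes back to H\"ofer, see \cite{BHH,Ta}.

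Our first result gives MK-curves in infinitely many degrees.

\begin{theorem}\label{thm:exist}
Let $d\geq1$ be an integer which is even or a sum of two squares. Then there is an MK-curve of degree $6d+6$. In particular, MK-curves exist in every degree $n\equiv6\pmod{12}$.
\end{theorem}

Hence \eqref{eq:Ko} is optimal in all degrees up to a linear term.

\begin{corollary}\label{cor:sharp}
For every $n\geq6$ there is a curve of degree $n$ with only ADE singularities such that $\sum_pM_p\geq\frac56n^2-3n$.
\end{corollary}

All the degrees in Theorem \ref{thm:exist} are multiples of $6$. In the other even degrees we have the following restriction.

\begin{theorem}\label{thm:six}
Let $C$ be an MK-curve whose degree is not divisible by $6$. Then some irreducible component of $C$ has degree divisible by $3$, and every component of degree prime to $3$ is smooth or nodal. In particular, $C$ is neither irreducible nor an arrangement of lines and conics.
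\end{theorem}

A more precise form of this statement allows us to answer the question of Dimca and Pokora.

\begin{theorem}\label{thm:decics}
No MK-curve has degree $10$.
\end{theorem}

Together with \cite{DP2}, these results show that $12$ is the smallest degree above $6$ in which an MK-curve exists. They do not determine the whole set of degrees. The first even degree left open is $14$, and the first multiple of $6$ left open is $24$.

To prove Theorem \ref{thm:exist}, we exhibit one MK-curve which properly contains a complete quadrilateral, and we lift it along self-maps of $\PP^2$. These are Latt\`es-type maps, coming from the crystallographic groups of Kaneko, Tokunaga and Yoshida \cite{KTY}. The idea of producing infinitely many ball quotient structures on $\PP^2$ by lifting is due to Uluda\u{g} \cite{Ul}, who allows arbitrary branching indices and non-compact quotients. For MK-curves the quotient has to be compact and all the indices have to be $2$, so the main point is to find the starting curve.

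The proofs of Theorems \ref{thm:six} and \ref{thm:decics} use relative proportionality for curves in ball quotients, see \cite{BHH}, and the integrality theorem of Esnault and Groechenig \cite{EG}. Relative proportionality was applied to other orbifold structures on $\PP^2$ by Tan \cite{Ta}. From \cite{DP2} we take the linear constraint on the singularities and the idea of passing to the dual curve. No computer calculations are needed.

Section \ref{sec:cover} contains a lifting lemma, which is applied in Section \ref{sec:exist} to prove Theorem \ref{thm:exist} and Corollary \ref{cor:sharp}. In Section \ref{sec:facts} we study curves in the ball quotient and prove Theorem \ref{thm:six}. Section \ref{sec:decics} treats degree $10$.

\section{Kobayashi's inequality and orbifold coverings}\label{sec:cover}

Apart from the groups of order $1$ and $2$, the finite subgroups of $U(2)$ generated by reflections of order $2$ are those listed in Table \ref{tab:groups}, see \cite{ST} and the table in \cite[Section 2]{Ta}. The invariants of such a group form a polynomial ring $\CC[x,y]$, with $x,y$ homogeneous of degrees $m_1,m_2$. The branch curves of the quotient maps are exactly the ADE singularities. We will need the explicit form
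$$x=(z_1z_2)^2,\qquad y=z_1^{2k}+z_2^{2k}$$
of the invariants of $G(2k,k,2)$. This group is generated by $\diag(1,-1)$ and the reflections $(z_1,z_2)\mapsto(\zeta z_2,\zeta^{-1}z_1)$ with $\zeta^{2k}=1$. The description also makes sense for $k=1$, where it gives an $A_3$ point.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lllll@{}}
\toprule
type & group & $(m_1,m_2)$ & branch curve & $\theta_\beta$ for its branches\\
\midrule
$A_{k-1}$, $k\geq2$ & $G(k,k,2)$ & $(2,k)$ & $y^2-4x^k$ & $\frac12$ or $1$\\
$D_{k+2}$, $k\geq2$ & $G(2k,k,2)$ & $(4,2k)$ & $x(y^2-4x^k)$ & $\frac1{2k}$ for $x=0$, otherwise $\frac14$ or $\frac12$\\
$E_6$ & $G_{12}$ & $(6,8)$ & $y^3-x^4$ & $\frac12$\\
$E_7$ & $G_{13}$ & $(8,12)$ & $y(y^2-x^3)$ & $\frac18$ and $\frac14$\\
$E_8$ & $G_{22}$ & $(12,20)$ & $y^3-x^5$ & $\frac14$\\
\bottomrule
\end{tabular}
\medskip
\caption{Local groups. The numbers $\theta_\beta$ are defined in Section \ref{sec:facts}.}
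\label{tab:groups}
\end{table}

Thus, if $C$ has only ADE singularities, a neighbourhood of any point $p\in\PP^2$ is the quotient of a ball by a reflection group $W_p$, with branching of index $2$ along $C$. The order of $W_p$ is $1$ outside $C$, it is $2$ at the smooth points of $C$, and it is $2|G_p|$ at the singular points. Let $\eorb(C)$ be the integral of the function $p\mapsto1/|W_p|$ over $\PP^2$ with respect to the Euler characteristic $\chi$. Since $\chi(C)=3n-n^2+\sum_p\mu_p$, we have $\eorb(C)=3+\frac12(n^2-3n)-\frac12\sum_pM_p$, and therefore
\begin{equation}\label{eq:BMY}
3\eorb(C)-\Bigl(\frac{n-6}2\Bigr)^2=\frac32\Bigl(\frac56n^2-n-\sum_pM_p\Bigr).
\end{equation}

We say that a finite morphism from a smooth surface onto $\PP^2$ is \emph{simply branched in} a curve $S$ if its branch locus is contained in $S$ and its ramification index along every curve is at most $2$.

\begin{lemma}\label{lem:lift}
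Let $C$ be an MK-curve of degree $n$. Let $\phi\colon\PP^2\to\PP^2$ be a finite morphism given by forms of degree $d$ and simply branched in $C$, and let $R$ be its ramification divisor. Then $C'=\phi^*C-2R$ is an MK-curve of degree $n'=6+d(n-6)$.
\end{lemma}

\begin{proof}
The divisor $C'$ is the reduced union of those components of $\phi^{-1}(C)$ along which $\phi$ is unramified. As $\deg R=3d-3$, its degree is $n'$, which is even.

Let $\phi(q)=p$. Choose a small neighbourhood $U=V/W_p$ of $p$, with $V$ a ball, and let $U'$ be the component of $\phi^{-1}(U)$ containing $q$. By the assumption on $\phi$, the normalization of $U'\times_UV$ is unramified over $V$ in codimension one. By purity of the branch locus it is a disjoint union of copies of $V$. Hence $V\to U$ factors through $U'$, so $U'=V/W'_q$ for a subgroup $W'_q\subset W_p$, and the branch curve of $V\to U'$ is $C'\cap U'$. Since $U'$ is smooth, $W'_q$ is generated by reflections \cite{ST}, and these have order $2$. So $C'$ has only ADE singularities, and $W'_q$ is its local group at $q$.

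The local degree of $\phi$ at $q$ is $[W_p:W'_q]$. It follows that
$$\sum_{q\in\phi^{-1}(p)}\frac1{|W'_q|}=\frac{d^2}{|W_p|}\qquad\text{for all }p\in\PP^2,$$
so $\eorb(C')=d^2\eorb(C)$. Passing from $C$ to $C'$ thus multiplies the left-hand side of \eqref{eq:BMY} by $d^2$, and it remains zero.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

\subsection{The starting curve}
Identify the point $(x:y:1)\in\PP^2$ with the unordered triple $\{t_1,t_2,t_3\}$ of roots of $t^3-xt^2+yt-1$. The affine plane becomes the set of all triples with $t_1t_2t_3=1$. The triples with a repeated root form the affine part of the three-cuspidal quartic
$$\Delta:\ x^2y^2-4(x^3+y^3)z+18xyz^2-27z^4=0.$$
The triples containing a given $\zeta\in\CC^*$ form the affine part of the line
$$L_\zeta:\ \zeta^2x-\zeta y+(1-\zeta^3)z=0.$$
By a complete quadrilateral we mean the six lines joining four points in general position.

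\begin{proposition}\label{prop:start}
The curve $C_0=\Delta\cup\bigcup_{\zeta^8=1}L_\zeta$ has the singularities $8A_1+2A_2+7D_4+7D_6+E_7$. It is an MK-curve, and it contains a complete quadrilateral.
\end{proposition}

\begin{proof}
The line $z=0$ meets $\Delta$ only at its smooth points $(1:0:0)$ and $(0:1:0)$, and it meets $L_\zeta$ at $(1:\zeta:0)$. So all the singular points of $C_0$ are affine. We sort them by the multiplicities of the roots.

Near a triple $\{a,a,a\}$, where $a^3=1$, write $t_j=ae^{s_j}$ with $s_1+s_2+s_3=0$. The elementary symmetric functions $\sigma_2,\sigma_3$ of the $s_j$ are local coordinates, in which $\Delta$ is $4\sigma_2^3+27\sigma_3^2=0$ and $L_a$ is $\sigma_3=0$. We get an $E_7$ point for $a=1$, and $A_2$ points for the other two values of $a$.

Near a triple $\{a,a,b\}$ with $b=a^{-2}\neq a$, write $t_1=ae^{s_1}$, $t_2=ae^{s_2}$, $t_3=be^{-s_1-s_2}$. In the local coordinates $\xi=s_1+s_2$ and $\rho=s_1s_2$, the curves $\Delta$, $L_a$, $L_b$ are $\xi^2=4\rho$, $\rho=0$, $\xi=0$. For the seven values $a\neq1$ with $a^8=1$, both lines belong to $C_0$ and we get a $D_6$ point. For the eight values with $a^8=-1$, only $L_b$ belongs to $C_0$ and we get a node. For all other $a$ the curve $C_0$ is smooth at this point.

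Two of the eight lines, $L_\zeta$ and $L_{\zeta'}$, meet at $\{\zeta,\zeta',(\zeta\zeta')^{-1}\}$. Seven of the $28$ pairs meet at the $D_6$ points. For the remaining $21$ pairs the three roots are distinct eighth roots of unity, which gives $7$ ordinary triple points outside $\Delta$. This proves the first claim, and
$$\sum_pM_p=8\cdot\frac32+2\cdot\frac83+7\cdot\frac{39}8+7\cdot\frac{111}{16}+\frac{383}{48}=108=\frac56\cdot12^2-12.$$

Finally, take the six lines $L_\zeta$ with $\zeta=e^{2\pi ij/8}$ and $j\in\{0,1,3,4,5,7\}$. They have four triple points, given by the sets of exponents
$$\{0,1,7\},\quad\{0,3,5\},\quad\{1,3,4\},\quad\{4,5,7\}.$$
The six pairs of these points are joined by our six distinct lines, which therefore form a complete quadrilateral.
\end{proof}

\begin{remark}
The curve $C_0$ was suggested by the Deligne--Mostow ball quotient with weights $\frac18(2,2,2,5,5)$, see \cite{DM}, combined with the map $\{t_j\}\mapsto\{t_j^8\}$. This origin plays no role in the proofs.
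\end{remark}

\subsection{Self-maps of the plane}
We choose new coordinates $(u:v:w)$ in which the quadrilateral contained in $C_0$ is
$$S_0:\ uvw(w-u)(w-v)(w-u-v)=0.$$
The map $\psi(X:Y:Z)=(X^2:Y^2:Z^2)$ is simply branched in $S_0$. By Lemma \ref{lem:lift} it lifts $C_0$ to an MK-curve $C_1$ of degree $18$, and $C_1$ contains the sextic
$$S_1:\ (Z^2-X^2)(Z^2-Y^2)(Z^2-X^2-Y^2)=0.$$
Let $E$ be the elliptic curve $y^2=x^3-x$. Writing $x_j=x(P_j)$, define
$$f_1\colon E\times E\to\PP^2,\qquad (P_1,P_2)\mapsto(X:Y:Z)=(x_1+x_2:x_1x_2-1:x_1x_2+1).$$
This is the composition $E\times E\to\PP^1\times\PP^1\to{\rm Sym}^2\PP^1\cong\PP^2$, that is, the quotient by the group of order $8$ generated by $(P_1,P_2)\mapsto(P_2,P_1)$ and $(P_1,P_2)\mapsto(-P_1,P_2)$. It ramifies, with index $2$, exactly along the curves $x_1=x_2$ and $x_j\in\{0,\pm1,\infty\}$. We have
$$X^2+Y^2-Z^2=(x_1-x_2)^2,\quad Z\pm X=(x_1\pm1)(x_2\pm1),\quad Z+Y=2x_1x_2,\quad Z-Y=2,$$
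so $f_1$ is simply branched in $S_1$. No coordinate line lies in $S_1$, hence $f_0=\psi\circ f_1$ is simply branched in $S_0$.

\begin{lemma}\label{lem:lattes}
There is a finite morphism $\phi\colon\PP^2\to\PP^2$, given by forms of degree $d$, which is simply branched
\begin{enumerate}[label=(\alph*)]
\item in $S_1$, for any $d\geq1$;
\item in $S_0$, for any odd $d=a^2+b^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose an isogeny $h\colon E'\to E$ of degree $d$. It induces a map $E'/\pm1\to E/\pm1$ of degree $d$ between projective lines, and we let $\phi$ be its symmetric square. Then $\phi\circ f_1'=f_1\circ(h\times h)$, where $f_1'\colon E'\times E'\to{\rm Sym}^2(E'/\pm1)$ is the quotient map. As $h\times h$ is unramified and ramification indices are multiplicative, $\phi$ is simply branched in $S_1$.

(b) The curve $E$ has complex multiplication by $\mathbb Z[i]$. The point $\tau=(0,0)$ has order $2$ and satisfies $i\tau=\tau$. Moreover $x(iP)=-x(P)$ and $x(P+\tau)=-1/x(P)$. Hence the automorphisms $(iP_1,iP_2)$ and $(P_1+\tau,P_2+\tau)$ of $E\times E$ descend under $f_1$ to $(-X:Y:Z)$ and $(-X:-Y:Z)$, which generate the Galois group of $\psi$. So $f_0$ is the quotient by the group generated by these two automorphisms and the Galois group of $f_1$.

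Put $\alpha=a+bi$. Since $a+b$ is odd, $\alpha\tau=\tau$. Thus the isogeny $\alpha\times\alpha$ commutes with this group, and it descends to a map $\phi$ with $\phi\circ f_0=f_0\circ(\alpha\times\alpha)$. As in (a), $\phi$ is simply branched in $S_0$.

In both cases $\phi$ has topological degree $d^2$, so it is given by forms of degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
If $d$ is even, apply Lemma \ref{lem:lift} to $C_1$ and the map of Lemma \ref{lem:lattes}(a) given by forms of degree $d/2$. If $d$ is an odd sum of two squares, apply it to $C_0$ and the map of Lemma \ref{lem:lattes}(b). In both cases the resulting MK-curve has degree $6d+6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Take an MK-curve of degree $n_0\equiv6\pmod{12}$ with $n-11\leq n_0\leq n$, using $S_0$ if $n_0=6$, and add $n-n_0$ general lines. Adding a general line to a curve of degree $m$ increases the left-hand side of \eqref{eq:Ko} by $\frac32m$ and the right-hand side by $\frac53m-\frac16$. At the end the two sides differ by less than $\frac{11}6n$.
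\end{proof}

\section{Some facts on curves in the ball quotient}\label{sec:facts}

In this section $C$ is an MK-curve of degree $n\geq8$. The divisor $K_{\PP^2}+\frac12C$ is ample, and by \eqref{eq:BMY} its self-intersection is $3\eorb(C)$. In this situation the theorem of Kobayashi, Nakamura and Sakai \cite{KNS} gives a cocompact lattice $\Gamma\subset PU(2,1)$ with $\BB^2/\Gamma\cong\PP^2$, such that $\BB^2\to\PP^2$ is branched exactly along $C$, with index $2$. The stabilizer of a point over $p$ is $W_p$. The preimage of $C$ is the union of the \emph{mirrors}, that is, of the complex geodesics fixed pointwise by the reflections in $\Gamma$.

\subsection{Relative proportionality}
Let $\beta$ be a local branch of any plane curve at a point $p$, and let $x,y$ be the basic invariants of $W_p$, seen as local coordinates at $p$. Their degrees $(m_1,m_2)$ are $(1,1)$ if $p\notin C$, and $(1,2)$ if $p$ is a smooth point of $C=\{y=0\}$. We put
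$$\theta_\beta=\min\Bigl(\frac{\ord_\beta x}{m_1},\frac{\ord_\beta y}{m_2}\Bigr).$$
For the branches of $C$ at its singular points, these numbers are listed in Table \ref{tab:groups}. The next lemma is a form of relative proportionality, see \cite{BHH}.

\begin{lemma}\label{lem:GB}
Let $B\subset\PP^2$ be an irreducible curve of degree $e$ and geometric genus $g$. Then, summing over all the local branches of $B$,
$$2g-2+\sum_\beta(1-\theta_\beta)\geq\frac{(n-6)e}3.$$
Equality holds if and only if the preimage of $B$ in $\BB^2$ is a union of complex geodesics. In particular, it holds for the components of $C$.
\end{lemma}

\begin{proof}
Give $\BB^2$ the metric of holomorphic sectional curvature $-1$. Its Ricci form is $-\frac32$ times the K\"ahler form, so the latter represents the class $\frac{4\pi}3(K_{\PP^2}+\frac12C)$. The induced metric on the normalization of $B$ therefore has area $2\pi(n-6)e/3$.

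In linear coordinates $z$ at a point over $p$, the norm $|z|$ is comparable to $|x|^{1/m_1}+|y|^{1/m_2}$. Hence a lift of a branch $\beta$ with local parameter $s$ has a Puiseux expansion
\begin{equation}\label{eq:Puiseux}
z(s)=s^{\theta_\beta}(z^0+o(1)),\qquad z^0\neq0,
\end{equation}
and the metric has cone angle $2\pi\theta_\beta$ at $\beta$. By the Gauss equation its curvature is at most $-1$, and it is identically $-1$ exactly when the lifts are totally geodesic. Now apply the Gauss--Bonnet formula.
\end{proof}

For a line $L\not\subset C$ and $q\in L\cap C$, let $\theta_q$ be the number attached to the branch $(L,q)$, and put
$$\eta_q=\tfrac12(L\cdot C)_q-1+\theta_q.$$

\begin{lemma}\label{lem:line}
Let $L\not\subset C$ be a line.
\begin{enumerate}[label=(\alph*)]
\item One has $\eta_q\geq0$ for all $q\in L\cap C$, and $\eta_q\geq1$ if $L$ is tangent to a branch of $C$ at $q$.
\item One has $\sum_q\eta_q\leq\frac n6$. The inequality is strict if $\theta_q<\frac14$ at some point $q$ of type $D$.
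\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(L\cdot C)_q=1$, then $\theta_q=\frac12$ and $\eta_q=0$. Otherwise $\eta_q>0$. Suppose that $L$ is tangent to a branch. If $C$ is smooth at $q$, then $\theta_q=1$ and $(L\cdot C)_q\geq2$. If $C$ is singular at $q$, then either $(L\cdot C)_q\geq4$, or $(L\cdot C)_q=3$, the type is $A_1$ or $A_2$, and $\theta_q=\frac12$. In all these cases $\eta_q\geq1$.

(b) The inequality is Lemma \ref{lem:GB} for $L$, combined with $L\cdot C=n$. Suppose that $q$ is of type $D$ and $\theta_q<\frac14$. Then $x=(z_1z_2)^2$ has order greater than $4\theta_q$ on $L$, so the vector $z^0$ in \eqref{eq:Puiseux} lies on a coordinate axis, which is a mirror. If equality held, a lift of $L$ would be a complex geodesic tangent to this mirror, hence equal to it. This contradicts $L\not\subset C$.
\end{proof}

\subsection{Integrality}
Let $\widetilde\Gamma\subset SU(2,1)$ be the preimage of $\Gamma$. Let $\mathcal A$ be the ring of finite linear combinations of matrices in $\widetilde\Gamma$ whose coefficients are algebraic integers. The following fact is known, see also \cite{BU}.

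\begin{lemma}\label{lem:trace}
The trace of any element of $\mathcal A$ is an algebraic integer.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{EG}, an irreducible cohomologically rigid complex local system with finite determinant on a smooth projective variety is defined over the ring of integers of a number field. A torsion-free subgroup $\Gamma_0$ of finite index in $\widetilde\Gamma$ is the fundamental group of a smooth projective surface. Its representation on $\CC^3$ is irreducible by Borel's density theorem, and cohomologically rigid by Weil's theorem $H^1(\Gamma_0,\mathfrak{su}(2,1))=0$, see \cite{We}. So the eigenvalues of the elements of $\Gamma_0$ are algebraic integers. The same holds for $\widetilde\Gamma$, since each of its elements has a power in $\Gamma_0$.
\end{proof}

A mirror $H$ is given by a plane in $\CC^3$, and we let $\pi_H$ be the orthogonal projection of $\CC^3$ onto the line orthogonal to this plane. The reflection in $H$ lifts to $2\pi_H-1\in\widetilde\Gamma$, so that $2\pi_H\in\mathcal A$. We call a component $B$ of $C$ \emph{special} if $\pi_H\in\mathcal A$ for a mirror $H$ over $B$. The mirrors over $B$ form one $\Gamma$-orbit, so this then holds for all of them.

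\begin{proposition}\label{prop:special}
Let $B$ be a component of $C$ of degree $e$ and class $e^\vee$, where $e^\vee=0$ for a line.
\begin{enumerate}[label=(\alph*)]
\item If $B$ contains the branch $x=0$ of a point of type $D_{k+2}$ with $3\mid k$, then $B$ is special. Such a point exists whenever $3\nmid ne$.
\item Let $B$ be special, and let $p\in B$ be a singular point of $C$ other than a node. Then $W_p=G(2k,k,2)$ for some $k\geq1$, the germ $(B,p)$ is the branch $x=0$ of $x(y^2-4x^k)=0$, and the remaining branches lie on components which are not special. We say that $p$ is a point of \emph{index} $k$ on $B$. It is of type $A_3$ if $k=1$, and of type $D_{k+2}$ otherwise.
\item Let $B$ be special, and let $k_1,\dots,k_s$ be the indices of all such points on $B$. Then $2s\leq e(n-e)$ and
$$\sum_{j=1}^s\frac1{k_j}=e^\vee+\frac{(n-3)e}3.$$
\end{enumerate}
\end{proposition}

\begin{proof}
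(a) Let $\omega=e^{2\pi i/3}$. For $3\mid k$ the group $G(2k,k,2)$ contains $\diag(\omega,\omega^2)$, which lifts to an element $h\in\widetilde\Gamma$ with eigenvalues $\omega,\omega^2,1$. The projection onto the $\omega$-eigenline is $\pi_H$, where $H$ is one of the two coordinate axes, and both axes lie over $x=0$. So $3\pi_H=1+\omega^2h+\omega h^2\in\mathcal A$, and $\pi_H=3\pi_H-2\pi_H\in\mathcal A$.

If $3\nmid ne$, the equality in Lemma \ref{lem:GB} shows that the denominator of some $\theta_\beta$ is divisible by $3$. By Table \ref{tab:groups}, $\beta$ is a branch of the required kind.

(b) Let $H$ be a mirror over $B$ through a point over $p$. Let $H'$ be another mirror through this point, and let $\vartheta\in(0,\frac\pi2]$ be the angle between them, so that $\tr(\pi_H\pi_{H'})=\cos^2\vartheta$. By Lemma \ref{lem:trace},
$$\cos2\vartheta=\tr(\pi_H\cdot2\pi_{H'})-1$$
is an algebraic integer. The product of the two reflections in $W_p$ has finite order and eigenvalues $e^{\pm2i\vartheta}$, so all the conjugates of $\cos2\vartheta$ lie in $[-1,1]$. Taking the norm, we get $\cos2\vartheta\in\{0,\pm1\}$. Hence $\vartheta=\frac\pi2$ or $\vartheta=\frac\pi4$. In the second case $\tr(\pi_H\pi_{H'})=\frac12$, so $H'$ does not lie over a special component.

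Take unitary coordinates in which $H$ is an axis. The reflections with $\vartheta=\frac\pi2$ are diagonal, and those with $\vartheta=\frac\pi4$ have the form $(z_1,z_2)\mapsto(\zeta z_2,\zeta^{-1}z_1)$. The second kind occurs because $p$ is not a node. After rescaling a coordinate, $\zeta=1$ occurs. The values of $\zeta$ then generate a finite cyclic group containing $-1$, say of order $2k$, and $W_p=G(2k,k,2)$. The two axes lie over $x=0$. All the other mirrors have $\vartheta=\frac\pi4$, so they lie neither over $B$ nor over any other special component.

(c) By (b), the curve $B$ is smooth or nodal. If it has $\delta$ nodes and geometric genus $g$, then $e^\vee=2e+2g-2=e(e-1)-2\delta$. Let $a$ be the number of nodes of $C$ with exactly one branch on $B$. At a point of any index, $B$ meets $C-B$ with multiplicity $2$, so $a+2s=e(n-e)$. Therefore
$$\sum_\beta(1-\theta_\beta)=\delta+\frac a2+s-\sum_j\frac1{2k_j}=\frac12\Bigl(e(n-1)-e^\vee-\sum_j\frac1{k_j}\Bigr).$$
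It remains to substitute this and $2g-2=e^\vee-2e$ into the equality of Lemma \ref{lem:GB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Here $n\geq8$ and $3\nmid n$, so $C$ has a component of degree prime to $3$. By Proposition \ref{prop:special}, every such component is special, is smooth or nodal, and passes through a point of type $D$. The other branches at that point lie on components which are not special, and so have degree divisible by $3$.
\end{proof}

\section{Proof of Theorem \ref{thm:decics}}\label{sec:decics}

Suppose that $C$ is an MK-curve of degree $10$. The bound in Lemma \ref{lem:line}(b) is $\frac53$. Every component of degree prime to $3$ is special, and this applies in particular to the lines and conics in $C$. Let $n^\vee$ be the sum of the classes of the non-linear components of $C$.

\subsection{Numerical identities}
Put $t_p=\mu_p+\mult_p(C)-1$. With $c_p$ as in Table \ref{tab:num}, we have
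$$\sum_pM_p=\frac{220}3,\qquad\sum_pc_p=170,\qquad\sum_pt_p=90-n^\vee.$$
The first equality is the MK condition, and the third is the Pl\"ucker class formula. The second is \cite[Theorem 1.1]{DP2}, which states that $\sum_pc_p=2n^2-3n$ for any MK-curve of degree $n\geq8$. We define
$$\gamma_p=2M_p-\tfrac13c_p-t_p,\qquad\lambda_p=\tfrac12c_p-M_p-\gamma_p.$$
These numbers are non-negative by Table \ref{tab:num}, and
\begin{equation}\label{eq:sums}
\sum_p\gamma_p=n^\vee,\qquad\sum_p\lambda_p=\frac{35}3-n^\vee.
\end{equation}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}llllll@{}}
\toprule
type & $M_p$ & $c_p$ & $t_p$ & $\gamma_p$ & $\lambda_p$\\
\midrule
$A_{k-1}$ & $k-\frac1k$ & $3(k-1)$ & $k$ & $1-\frac2k$ & $\frac{(k-2)(k-3)}{2k}$\\
$D_{k+2}$ & $k+3-\frac1{4k}$ & $\frac{3(k+1)(2k+1)}{2k}$ & $k+4$ & $\frac12-\frac1k$ & $\frac k2-\frac54+\frac2k$\\
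$E_6$ & $\frac{167}{24}$ & $\frac{33}2$ & $8$ & $\frac5{12}$ & $\frac78$\\
$E_7$ & $\frac{383}{48}$ & $\frac{153}8$ & $9$ & $\frac7{12}$ & $1$\\
$E_8$ & $\frac{1079}{120}$ & $\frac{87}4$ & $10$ & $\frac{11}{15}$ & $\frac{23}{20}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Numerical invariants.}
\label{tab:num}
\end{table}

We can also compute $n^\vee$ by counting the tangents through a point $p$. Let $\beta$ be a branch of a non-linear component, with multiplicity $a_\beta$, meeting its tangent line with multiplicity $b_\beta$. In affine coordinates $X,Y$ centred at $\beta$, with tangent $Y=0$, the nearby tangent lines are $Y=u(s)X-v(s)$, where $\ord u=b_\beta-a_\beta$ and $\ord v=b_\beta$. Intersecting the dual curves with the pencil of lines through $p$ thus gives
\begin{equation}\label{eq:pencil}
n^\vee=\sum_{\beta\text{ at }p}b_\beta+{\sum_\beta}'(b_\beta-a_\beta).
\end{equation}
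Both sums involve only non-linear components. The second runs over the branches not centred at $p$ whose tangent line passes through $p$.

\subsection{Lines and points of type $D$}

\begin{lemma}\label{lem:D678}
The curve $C$ has no point of type $D_6$, $D_7$ or $D_8$.
\end{lemma}

\begin{proof}
Let $p$ be of type $D_{k+2}$ with $4\leq k\leq6$, and let $T$ be the tangent line to the germ $y^2=4x^k$. It is transversal to $x=0$, so $T\not\subset C$ by Proposition \ref{prop:special}(b). On $T$ we have $\ord x=1$ and $\ord y\geq2$. Hence $(T\cdot C)_p\geq5$ and $\theta_p\geq\frac1k\geq\frac16$. So $\eta_p\geq\frac53$, with equality only if $\theta_p=\frac16$. This contradicts Lemma \ref{lem:line}.
\end{proof}

\begin{proposition}\label{prop:class}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The indices on any line contained in $C$ are $(1,1,3)$.
\item If $C$ has a point of type $D_5$, then $n^\vee=5$.
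\item If $C$ has a point of type $D$ other than $D_5$, then $n^\vee\geq6$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a line $L\subset C$, let $r(L)$ be the number of its points of index $1$. By Proposition \ref{prop:special}(b), exactly $r(L)$ branches of non-linear components are tangent to $L$, and each has $b_\beta-a_\beta=1$. For the same reason, at most one line of $C$ passes through a point of type $D$.

Let $p$ be of type $D_5$, and let $T\not\subset C$ be a line through $p$. Then $(T\cdot C)_p\geq3$ and $\theta_p\geq\frac16$. If $T$ were tangent to a branch of $C$ at another point, or if $(T\cdot C)_p\geq5$, we would get $\sum_q\eta_q\geq\frac32+\theta_p$. This is excluded by Lemma \ref{lem:line}(b). In particular, the smooth branch at $p$ either is a line or has $b_\beta=2$. The cusp at $p$ has $b_\beta=3$. So \eqref{eq:pencil} gives
\begin{equation}\label{eq:D5}
n^\vee=3+r(L)\ \text{ if $p$ lies on a line $L\subset C$,}\qquad n^\vee=5\ \text{ otherwise.}
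\end{equation}
Any other point $p$ of type $D$ has either three smooth branches, or one smooth branch and one branch with $b_\beta\geq4$. For such a point \eqref{eq:pencil} gives
\begin{equation}\label{eq:Dk}
n^\vee\geq4+r(L)\ \text{ if $p$ lies on a line $L\subset C$,}\qquad n^\vee\geq6\ \text{ otherwise.}
\end{equation}

By Proposition \ref{prop:special}(c), a line $L\subset C$ has at most four indices, and their reciprocals add up to $\frac73$. Hence $r(L)\in\{1,2\}$. By Lemma \ref{lem:D678}, no index equals $4$, $5$ or $6$. The only solutions are then $(1,2,2,3)$ and $(1,1,3)$. The first gives $n^\vee=4$ by \eqref{eq:D5} and $n^\vee\geq5$ by \eqref{eq:Dk}, so it cannot occur. This proves (a). Now (b) and (c) are \eqref{eq:D5} and \eqref{eq:Dk} with $r(L)=2$.
\end{proof}

\begin{proposition}\label{prop:D5}
The curve $C$ has a point of type $D_5$.
\end{proposition}

\begin{proof}
Suppose not. Then $C$ contains no line, by Proposition \ref{prop:class}(a). Let $B$ be a component whose degree $e\geq2$ is prime to $3$. Its indices satisfy
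\begin{equation}\label{eq:indices}
\sum_j\frac1{k_j}=e^\vee+\frac{7e}3\geq\frac{20}3.
\end{equation}
The denominator of this sum is exactly $3$, so some index is divisible by $3$. Any such index is at least $9$, since $D_5$ and $D_8$ do not occur. Proposition \ref{prop:class}(c) and \eqref{eq:sums} now give $\sum_p\lambda_p\leq\frac{17}3$.

The value $\lambda(D_{k+2})$ increases with $k$, and $\lambda(D_{11})=\frac{125}{36}>\frac{17}6$. So exactly one index on $B$ is divisible by $3$. It is not divisible by $9$, hence it is at least $12$, and the corresponding point has $\lambda_p\geq\frac{59}{12}$. By \eqref{eq:indices} there are at least seven further indices, and each of the corresponding points has $\lambda_p\geq\frac14$. Thus $\sum_p\lambda_p\geq\frac{59}{12}+\frac74=\frac{20}3$, a contradiction.
\end{proof}

\subsection{The remaining cases}
By Propositions \ref{prop:class} and \ref{prop:D5}, we have $n^\vee=5$ and all the points of type $D$ are of type $D_5$. The identities \eqref{eq:sums} become
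$$\sum_p\gamma_p=5,\qquad\sum_p\lambda_p=\frac{20}3.$$
Let $B$ be the component containing the cusp of some $D_5$ point. It is not special, so $3\mid\deg B$ and its class is at least $3$. Hence the other components are $l$ lines and at most one conic.

Call a point \emph{indexed} if it has an index on some special component. This component is unique by Proposition \ref{prop:special}(b), and all the $D_5$ points are indexed by Proposition \ref{prop:special}(a). The indexed points $2A_3+D_5$ on each line contribute $\frac76$ to $\sum\gamma_p$ and $\frac{17}{12}$ to $\sum\lambda_p$. In particular, $l\leq4$.

\smallskip
\emph{Case 1: there is a conic.} Then $l=2$, because $3\mid\deg B$. The indices on the conic are $1$ or $3$, and for both values $\gamma_p=\frac1{2k}$. Their reciprocals add up to $\frac{20}3$ by Proposition \ref{prop:special}(c). Hence $\sum_p\gamma_p\geq\frac{10}3+\frac73>5$, a contradiction.

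If there is no conic, then $l=4$ or $l=1$. We let $\Sigma$ be the set of singular points which are not indexed. They are all of type $A$ or $E$.

\smallskip
\emph{Case 2: $l=4$.} Then $\sum_\Sigma\gamma_p=\frac13$. By Table \ref{tab:num}, the set $\Sigma$ consists of nodes and one $A_2$ point, so $\sum_\Sigma\lambda_p=0$. This gives $\sum_p\lambda_p=\frac{17}3$, a contradiction.

\smallskip
\emph{Case 3: $l=1$.} Then $B$ has degree $9$ and class $5$. Let $g$ be its geometric genus. Write $\kappa$ for the sum of $\mult(\beta)-1$ over the branches of a curve, and $\kappa_p$ for the same sum over the branches of $C$ at $p$. The class formula $e^\vee=2e+2g-2-\kappa$, applied to $B$ and to its dual quintic $B^\vee$, gives
$$\kappa(B)=11+2g,\qquad\kappa(B^\vee)=2g-1.$$
As in \cite[Section 3]{DP2}, we have $0\leq\kappa(B^\vee)\leq\delta(B^\vee)=6-g$. So $g\in\{1,2\}$, and
$$\sum_\Sigma\gamma_p=\frac{23}6,\qquad\sum_\Sigma\lambda_p=\frac{21}4,\qquad\sum_\Sigma\kappa_p=10+2g.$$
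For $v_p=\lambda_p+\frac72\gamma_p-\frac76\kappa_p$ we obtain
$$\sum_\Sigma v_p=7-\frac{7g}3\in\Bigl\{\frac73,\frac{14}3\Bigr\}.$$
At a point $A_{k-1}$ we have $v_p=\frac k2+1-\frac4k-\frac76\kappa_p$, where $\kappa_p$ is $0$ for even $k$ and $1$ for odd $k$. This exceeds $\frac{14}3$ for $k\geq10$. The number $v_p$ vanishes for $A_1$, $A_2$ and $E_6$. Its other values are, in increasing order:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
\text{type}&E_8&A_4&E_7&A_3&A_6&A_5&A_8&A_7\\ \hline
v_p&\frac{83}{60}&\frac{23}{15}&\frac{15}8&2&\frac{58}{21}&\frac{10}3&\frac{35}9&\frac92
\end{array}$$
None of them equals $\frac73$ or $\frac{14}3$, so the sum has at least two non-zero terms. Any two add up to more than $\frac73$. So the sum is $\frac{14}3$, and each term is at most $\frac{14}3-\frac{83}{60}<\frac{10}3$. The value $\frac{58}{21}$ could occur at most once, and would leave a factor $7$ in the denominator. Hence only the first four values occur, and there are exactly three non-zero terms. Multiplied by $120$, these four values become $166+j$ with $j\in\{0,18,59,74\}$, while $\frac{14}3$ becomes $3\cdot166+62$. But $62$ is not a sum of three numbers from $\{0,18,59,74\}$.

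This last contradiction proves Theorem \ref{thm:decics}.\qed

\medskip
Our results leave the following problem open.

\begin{question}
Is the degree of every MK-curve divisible by $6$? Is there an MK-curve of degree $24$?
\end{question}

\end{document}
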